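\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dC}{d_{\cC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sat}{sat}
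\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\mix}{mix}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The computational complexity of approachability\\ and regret minimization in games with partial monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With full monitoring, Blackwell's strategy gets within $\eps$ of an approachable convex set in time polynomial in $1/\eps$ and in the size $N$ of the game. We show that nothing of the kind is possible with partial monitoring. For well-conditioned signals a polynomial number of rounds still suffices, but the optimal running time is $N^{\Theta(1/\eps^2)}$. The lower bound is unconditional when the target set is given by a projection oracle, and it holds for an explicit cone under the gap exponential time hypothesis. Knowing how to play the one-shot game does not restore efficiency: assuming that factoring is hard, we construct games in which a good reply to every law of the signals is easy to compute, and which no polynomial-time player can win. In contrast, Rustichini's regret can be minimized at the optimal rate with polynomial per-step complexity, and approachability is polynomial whenever the unobservable part of the payoffs has bounded dimension.
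\end{abstract}

\section{Introduction.}

Blackwell's approachability theorem~\cite{Bla56} is used throughout online learning and learning in games (see~\cite{CBL06}), and much of its usefulness comes from the fact that it is an algorithm. If a convex set is approachable, then $O(1/\eps^2)$ rounds, each costing one projection and one linear program, bring the average payoff within $\eps$ of it. Deciding whether a set is approachable is NP-hard (Mannor and Tsitsiklis~\cite{MT09}), but a player who knows the answer never has to face that problem. Abernethy, Bartlett, and Hazan~\cite{ABH11} gave efficient reductions in both directions between approachability and regret minimization. Bernstein and Shimkin~\cite{BS15} showed that even the projections can be avoided: it is enough to be able to compute a good reply to each mixed action of the opponent.

In this paper we ask whether approachability remains efficient with partial monitoring, where the player observes neither the actions of Nature nor his payoffs, but only signals. Rustichini~\cite{Rus99} found the notion of regret that can be minimized in this model, and Perchet~\cite{Per11} characterized the approachable convex sets. Perchet's strategy relies on calibration and is very costly. The search for an efficient strategy was taken up by Mannor, Perchet, and Stoltz~\cite{MPS11} (see also~\cite{MPS13}). For polytopes, and for a class of games that includes regret minimization, they obtained the rate $T^{-1/5}$ with a per-step complexity that does not grow with the number $T$ of rounds; general convex sets were left with an inefficient strategy. Kwon and Perchet~\cite{KP17} later reached the optimal rate $T^{-1/3}$ for polytopes. For regret, the rate $T^{-1/5}$ is due to Lugosi, Mannor, and Stoltz~\cite{LMS08}, the rate $T^{-1/3}$ to Perchet~\cite{Per11b}, and game-dependent rates to Lattimore~\cite{Lat22}. The strategies of~\cite{MPS11,KP17,Per11b,Lat22} all work with the cells of a polyhedral decomposition, and the number of cells has no polynomial bound in the size of the game. To our knowledge, it has remained open whether Blackwell's theorem has a polynomial-time analogue with partial monitoring.

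\paragraph{Our contributions.} We show that it has none. Let $N$ be the size of the game, and assume that the condition number $\kappa$ defined in Section~\ref{sec:basics} is at most $N$.
\begin{enumerate}
\item Getting within $\eps$ of an approachable convex set takes a number of rounds polynomial in $N$ and $1/\eps$, but the optimal running time is $N^{\Theta(1/\eps^2)}$ (Theorems~\ref{th:upper} and~\ref{th:lower}). Thus the number of rounds of Blackwell's strategy becomes the exponent of the running time. The lower bound holds for deterministic signals that do not depend on the player's action.
\item There is a second obstacle, which belongs to the repeated game alone. Under a standard cryptographic assumption, no polynomial-time strategy exists even if the projections are easy, a good reply to each law of the signals is given by an explicit rule, and the player is allowed unlimited precomputation (Theorem~\ref{th:crypto}). In particular, the theorem of Bernstein and Shimkin does not extend to partial monitoring.
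\item External regret can be minimized at the optimal rate $T^{-1/3}$ with a per-step complexity polynomial in $N$ (Theorem~\ref{th:regret}). Partial monitoring therefore separates regret minimization from approachability. The reason is the dimension $h$ of the unobservable part of the payoffs, which is at most $1$ for regret: approachability is polynomial for every fixed $h$, and its cost is necessarily exponential in $h$ (Theorem~\ref{th:hidden}).
\end{enumerate}

The closest results that we know concern other models. Hazan and Koren~\cite{HK16} showed that an optimization oracle does not make online learning efficient when there are exponentially many experts. Kosoy and Pathak~\cite{KP26} proved hardness results for robust bandits, including an example where planning is easy and learning is hard. Here the games are given by their full payoff and signal matrices, and each of them would be solved in polynomial time if the actions of Nature were observed.

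\paragraph{Outline.} Section~\ref{sec:basics} recalls the model and defines running times. Section~\ref{sec:upper} gives a strategy for general convex sets, and Section~\ref{sec:lower} proves the matching lower bounds. Section~\ref{sec:crypto} constructs games whose one-shot problems are easy and whose repetition is hard. Section~\ref{sec:regret} treats regret minimization and games with few hidden dimensions. Borrowed techniques are credited where they are used.

\section{Some basic facts about games with partial monitoring.}
\label{sec:basics}

A player and Nature have finite action sets $\cI$ and $\cJ$, and $\cH$ is a finite set of signals. A game consists of a payoff function $r:\cI\times\cJ\to\bB$, where $\bB$ is the Euclidean unit ball of $\R^d$, and of a signaling structure $H:\cI\times\cJ\to\Delta(\cH)$. Both are known to the player and are extended linearly to mixed actions. At round $t$ the two sides simultaneously choose $I_t$ and $J_t$. The player earns $r_t=r(I_t,J_t)$ and observes only a signal $S_t$ drawn from $H(I_t,J_t)$. Nature may use the whole past; her strategy is \emph{oblivious} if it ignores the actions and signals of the player. We write $\ol r_T=(r_1+\dots+r_T)/T$, and $\E_t$ for the expectation given the first $t-1$ rounds and $J_t$. The target set $\cC\subseteq\R^d$ is closed and convex, $P_\cC$ is the Euclidean projection onto it, and $\dC$ is the Euclidean distance to it.

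\paragraph{Necessary and sufficient condition for approachability.} For $q\in\Delta(\cJ)$ let $\tH(q)=(H(i,q))_{i\in\cI}\in\R^{\cI\times\cH}$, and let $\cF$ be the set of these vectors. Perchet~\cite{Per11} proved that $\cC$ is approachable if and only if
\begin{equation}
\label{eq:APM}\tag{APM}
\forall\,\sigma\in\cF,\ \ \exists\,p\in\Delta(\cI),\ \ \forall\,q\in\Delta(\cJ),\qquad \tH(q)=\sigma\ \Rightarrow\ r(p,q)\in\cC .
\end{equation}
Two actions of Nature that call for different replies may produce almost the same signals, so quantitative statements need a condition number. We use the condition
\begin{equation}
\label{eq:APMk}\tag{APM$_\kappa$}
\forall\,\sigma\in\cF,\ \ \exists\,p\in\Delta(\cI),\ \ \forall\,q\in\Delta(\cJ),\qquad \dC\bigl(r(p,q)\bigr)\leq\kappa\,\norm{\tH(q)-\sigma}_1 ,
\end{equation}
and call such a $p$ a \emph{response} to $\sigma$. By Hoffman's theorem~\cite{Hof52} there is a smallest finite number $\kappa_H$ such that, for all $q\in\Delta(\cJ)$ and $\sigma\in\cF$, some $q'\in\Delta(\cJ)$ satisfies
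\begin{equation}
\label{eq:hoffman}
\tH(q')=\sigma\qquad\mbox{and}\qquad\norm{q-q'}_1\leq\kappa_H\,\norm{\tH(q)-\sigma}_1 .
\end{equation}
Hence~\eqref{eq:APM} is equivalent to~\eqref{eq:APMk} whenever $\kappa\geq\kappa_H$. If the signal is a deterministic function of the action of Nature, then $\kappa_H\leq1$: change the law of the signal and keep the conditional laws given the signal.

\paragraph{Running times.} The \emph{size} $N$ of a game is the maximum of $2$, $|\cI|$, $|\cJ|$, $|\cH|$, $d$, and the bit lengths of the entries of $r$ and $H$. An algorithm receives $r$, $H$, $\kappa\geq1$, $\eps\in(0,1)$, and an oracle for $P_\cC$. It may be randomized. It first chooses a horizon $T$ and then plays $T$ rounds. Each round and each oracle call costs at least one unit of time.

\begin{definition}
An algorithm \emph{$\eps$--approaches in time $\tau$} on a class of instances if, on every instance of the class that satisfies~\eqref{eq:APMk} and against every strategy of Nature, its total running time is at most $\tau$ and $\E[\dC(\ol r_T)]\leq\eps$.
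\end{definition}

This requirement is weak, so our lower bounds also apply to strategies with guarantees that are uniform in time. In the upper bounds, real numbers are understood to be rounded to polynomially many bits, and we ignore the exponentially small errors that result.

\paragraph{Estimation of the signals.} As in~\cite{LMS08}, to \emph{play $p_t$ with exploration rate $\gamma$} means to draw $I_t$ from the mixture $p'_t$ of $p_t$ (with weight $1-\gamma$) and of the uniform distribution (with weight $\gamma$). Let $\wh\sigma_t\in\R^{\cI\times\cH}$ have coordinate $(I_t,S_t)$ equal to $1/p'_t(I_t)$ and all other coordinates equal to $0$. Then
\begin{equation}
\label{eq:est}
\E_t[\wh\sigma_t]=\tH(J_t),\qquad\norm{\wh\sigma_t}_1\leq N/\gamma,\qquad\E_t\bigl[\norm{\wh\sigma_t}_2^2\bigr]\leq N^2/\gamma .
\end{equation}

\section{A strategy for general convex sets.}
\label{sec:upper}

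\begin{theorem}
\label{th:upper}
There is an algorithm that $\eps$--approaches on all instances in time $\kappa^{O(1)}N^{O(1/\eps^2)}$, with a horizon $T=O(\kappa^2N^2\eps^{-6}\ln N)$.
\end{theorem}

Like the strategies of~\cite{MPS11,KP17}, ours bounds the unobserved payoffs by quantities that can be estimated. It uses no polyhedral decomposition. The bounds are chosen at each round together with the action, in the spirit of exploration by optimization~\cite{LS20}, and are combined by exponential weights, as is done with full monitoring in~\cite{LNPR22}.

\subsection{A preliminary technical result.}

Let $\mathbf 1$ be the all-ones vector of $\R^{\cI\times\cH}$, so that $\ip{\mathbf 1}{\sigma}=|\cI|$ for all $\sigma\in\cF$.

\begin{lemma}
\label{lm:dual}
Let $\sigma\in\cF$ and $\kappa\geq0$, and let $f$ be an affine function on $\Delta(\cJ)$ with $f(q)\leq\kappa\norm{\tH(q)-\sigma}_1$ for all $q$. Then some $\lambda\in[-2\kappa,2\kappa]^{\cI\times\cH}$ satisfies $\ip{\lambda}{\sigma}=0$ and $f(j)\leq\ip{\lambda}{\tH(j)}$ for all $j\in\cJ$.
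\end{lemma}

\begin{proof}
The assumption reads $\max_q\min_{\norm{\mu}_\infty\leq\kappa}\bigl\{f(q)-\ip{\mu}{\tH(q)-\sigma}\bigr\}\leq0$. By the minimax theorem, a single $\mu$ works for all $q$. Take $\lambda=\mu-\ip{\mu}{\sigma}\mathbf 1/|\cI|$.
\end{proof}

\subsection{Construction of the strategy and performance guarantee.}

A \emph{minorant} is an affine function $g$ on $\R^d$ whose gradient has norm at most $2$ and which satisfies $g\leq\dC$ on $\bB$. The strategy of Figure~\ref{fig:strat} controls $m\geq2$ sequences of minorants.

\begin{figure}[ht]
\rule{\linewidth}{.5pt}
{\small
\emph{Parameters}: $T$, $m$, $\kappa$, and $\gamma\in(0,1]$. Set $L=2\kappa N/\gamma$ and $\alpha=L^{-1}\sqrt{2(\ln m)/T}$.\smallskip

\emph{For} $t=1,\dots,T$:
\begin{enumerate}
\item receive minorants $g_{t,1},\dots,g_{t,m}$, which may depend on the past observations;
\item let $w_t$ be the probability vector with $w_{t,k}$ proportional to $\exp\bigl(\alpha\sum_{t'<t}X_{t',k}\bigr)$;
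\item find $p_t\in\Delta(\cI)$ and $\lambda_{t,1},\dots,\lambda_{t,m}\in[-2\kappa,2\kappa]^{\cI\times\cH}$ such that
\[
g_{t,k}\bigl(r(p_t,j)\bigr)\leq\ip{\lambda_{t,k}}{\tH(j)}\ \ \mbox{for all }j,k,\qquad\quad\sum_{k}w_{t,k}\ip{\lambda_{t,k}}{\tH(j)}\leq0\ \ \mbox{for all }j;
\]
\item play $p_t$ with exploration rate $\gamma$ and set $X_{t,k}=\ip{\lambda_{t,k}}{\wh\sigma_t}$.
\end{enumerate}}
\rule{\linewidth}{.5pt}
\caption{\label{fig:strat}A strategy that solves one linear program per round.}
\end{figure}

\begin{proposition}
\label{pr:strat}
Under~\eqref{eq:APMk}, the strategy of Figure~\ref{fig:strat} is well defined, each round consists of a linear program with $(mN)^{O(1)}$ variables and constraints, and against every strategy of Nature,
\[
\E\Bigl[\max_{k}\frac1T\sum_{t=1}^Tg_{t,k}(r_t)\Bigr]\leq4\gamma+(2L+2)\sqrt{\frac{2\ln m}{T}} .
\]
\end{proposition}

\begin{proof}
Consider the polytope of all $(p,\lambda_1,\dots,\lambda_m)$ that satisfy the constraints of step~3 except those involving $w_t$. Let $\sigma\in\cF$ and let $p$ be a response to $\sigma$. Lemma~\ref{lm:dual} applies to each function $q\mapsto g_{t,k}(r(p,q))$ and gives a point of the polytope with $\sum_kw_{t,k}\ip{\lambda_k}{\sigma}=0$. By the minimax theorem, some point of the polytope makes this sum nonpositive for all $\sigma\in\cF$ at once. So step~3 is feasible.

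By~\eqref{eq:est} we have $|X_{t,k}|\leq L$. The regret bound for exponential weights~\cite[Theorem~2.2]{CBL06} gives
\[
\max_k\sum_tX_{t,k}\leq\sum_t\sum_kw_{t,k}X_{t,k}+L\sqrt{2T\ln m},
\]
and the double sum has nonpositive expectation by~\eqref{eq:est} and step~3. Next let $Y_{t,k}=g_{t,k}(r_t)-X_{t,k}$. Since $\norm{r(p'_t,J_t)-r(p_t,J_t)}_2\leq2\gamma$, step~3 gives $\E_t[Y_{t,k}]\leq4\gamma$. Given the past, $Y_{t,k}$ lies in an interval of length $2L+4$. Hoeffding's lemma and the maximal inequality for $m$ sub-Gaussian variables thus give $\E[\max_k\sum_tY_{t,k}]\leq4\gamma T+(L+2)\sqrt{2T\ln m}$. Add the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We choose the minorants by Maurey's sampling argument~\cite{Pis81}. Let $\nu=\lceil16/\eps^2\rceil$ and list, with repetitions, the $m=N^{2\nu}$ averages $y$ of $\nu$ payoff vectors $r(i,j)$. Let $u_y=(y-P_\cC(y))/\dC(y)$ if $y\notin\cC$, and $u_y=0$ otherwise. This is a subgradient of the convex function $\dC$ at $y$, so $g_y(z)=\dC(y)+\ip{u_y}{z-y}$ is a minorant.

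The average of $\nu$ independent uniform draws from $r_1,\dots,r_T$ is at mean squared distance at most $1/\nu$ from $\ol r_T$. Hence some listed $y$ satisfies $\norm{y-\ol r_T}_2\leq\eps/4$, and for this $y$,
\[
\dC(\ol r_T)\leq\dC(y)+\eps/4\leq g_y(\ol r_T)+\eps/2 .
\]
Use the minorants $g_y$ at all rounds, with $\gamma=\eps/16$ and $T=\lceil32(2L+2)^2\eps^{-2}\ln m\rceil$. Proposition~\ref{pr:strat} gives $\E[\max_yg_y(\ol r_T)]\leq\eps/2$. The horizon and the running time are as claimed.
\end{proof}

\section{Matching lower bounds on the running time.}
\label{sec:lower}

We now show that the exponent $1/\eps^2$ is optimal. Our explicit targets are built from the cones
\[
\cK_n=\bigl\{(\xi,z)\in\R\times\R^n:\ \norm{z}_1\leq\xi\sqrt n\bigr\},
\]
where $n$ is a perfect square. Projecting onto them is a convex quadratic program, which takes polynomial time. For these targets we need the randomized gap exponential time hypothesis of Dinur~\cite{Din16} and Manurangsi and Raghavendra~\cite{MR17}. We state it for formulas with boundedly many occurrences of each variable, which is no restriction by the reduction of~\cite{PY91}.

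\begin{assumption}[Gap-ETH]
\label{as:eth}
There are $\delta,\gamma_0>0$ and an integer $A$ with the following property. Among 3CNF formulas on $n$ variables in which each variable occurs in at most $A$ clauses, no randomized algorithm running in time $O(2^{\delta n})$ distinguishes the satisfiable formulas from those in which every assignment violates at least $\gamma_0n$ clauses.
\end{assumption}

\begin{theorem}
\label{th:lower}
Consider the instances in which $\kappa=1$ and the signal is a deterministic function of the action of Nature.
\begin{enumerate}
\item[(a)] There are $c,\eps_0>0$ such that for each fixed $\eps\leq\eps_0$, no algorithm $\eps$--approaches on these instances with $O(N^{c/\eps^2})$ oracle calls, whatever its running time.
\item[(b)] Under Assumption~\ref{as:eth}, there are $c,\eps_0>0$ such that for each fixed $\eps\leq\eps_0$, no algorithm $\eps$--approaches in time $O(N^{c/\eps^2})$ on those instances whose target is of the form $\cK_n\times\cK_n$.
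\item[(c)] Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no algorithm $\eps$--approaches on the instances of~(b) in time polynomial in $N$ and $1/\eps$.
\end{enumerate}
\end{theorem}

The source of the difficulty is that the payoffs compatible with a law of the signals form a Minkowski sum of polytopes, and maximizing a norm over such a sum is hard~\cite{BGKL90}. The grouping of clauses below is usual in parameterized complexity (see, e.g.,~\cite{CCK17}). An algorithm has to work only when the target is approachable, so we will use it to compare two formulas rather than to test one.

\subsection{A game that compares two formulas.}

Let $n$ be a perfect square. Let $\varphi_0$ and $\varphi_1$ be CNF formulas on $n$ variables, with at most three literals per clause (empty clauses are allowed), such that each variable occurs in at most $A$ clauses of each formula. For $x\in\{\pm1\}^n$, let $\sat_a(x)$ be the number of clauses of $\varphi_a$ satisfied by $x$, and let $\val(\varphi_a)=\max_x\sat_a(x)$. Split the clauses of each formula into $k$ groups of at most $b$ clauses.

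Represent the two literals of variable $v$ by the vectors $\pm e_v\in\R^n$. Let $Z^a_s$ be the set of sums obtained by choosing, for each clause in group $s$ of $\varphi_a$, either $0$ or one of its literals. Then $0\in Z_s^a$ and $|Z^a_s|\leq4^b$. Each $z\in Z^a_s$ has $\norm z_1\leq b$ and $\norm z_\infty\leq A$, hence $\norm z_2\leq\sqrt{Ab}$. Moreover,
\begin{equation}
\label{eq:sat}
\sum_{s=1}^k\max_{z\in Z^a_s}\ip xz=\sat_a(x),\qquad\mbox{so that}\qquad\max\Bigl\{\norm z_1:\ z\in\sum_{s=1}^k\co Z^a_s\Bigr\}=\val(\varphi_a).
\end{equation}

Fix integers $0\leq\theta\leq kb$ and $1\leq\ell\leq k$. An action of Nature is a triple $(s,z_0,z_1)$ with $1\leq s\leq k$ and $z_a\in Z^a_s$. The signal is $s$. An action of the player is a pair $(a,O)$, where $a\in\{0,1\}$ and $O\subseteq\{1,\dots,k\}$ has at most $\ell$ elements. Payoffs lie in $(\R\times\R^n)^2$, whose two factors are indexed by $0$ and $1$. The payoff is $0$ in factor $1-a$, and in factor $a$ it is $(\xi,z_a)/R$, where
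\[
\xi\sqrt n=\frac\theta k+\frac{bk}{\ell}\Bigl(\ind_{\{s\in O\}}-\frac{|O|}{k}\Bigr)\qquad\mbox{and}\qquad R=\Bigl\lceil\sqrt{Ab}+\frac{2bk}{\ell\sqrt n}\Bigr\rceil .
\]
The choice of $R$ puts all payoffs in $\bB$. The set $O$ compensates the player when the signal is not uniform.

\begin{lemma}
\label{lm:safe}
For every law $\pi$ of the signal there is a set $O$ with the following property. If $q$ induces $\pi$ and $(\xi,z)/R$ is the factor $a$ of $r\bigl((a,O),q\bigr)$, then
\[
\norm{z-z'}_1+\theta/k\leq\xi\sqrt n\qquad\mbox{for some}\qquad z'\in\frac1k\sum_s\co Z^a_s .
\]
In particular, $\cK_n\times\cK_n$ satisfies~\eqref{eq:APMk} with $\kappa=1$ as soon as $\val(\varphi_a)\leq\theta$ for some $a$.
\end{lemma}

\begin{proof}
Let $O$ consist of the indices of the $\ell$ largest positive values of $\pi_s-1/k$, or of all positive values if there are fewer. Then $\sum_{s\in O}(\pi_s-1/k)\geq(\ell/k)\sum_s(\pi_s-1/k)_+$, so that
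\[
\xi\sqrt n\geq\theta/k+b\sum_s(\pi_s-1/k)_+ .
\]
Write $z=\sum_s\pi_s\ol z_s$ with $\ol z_s\in\co Z^a_s$, and let $z'=\sum_s\min\{\pi_s,1/k\}\,\ol z_s$. This vector lies in the required set because $0\in Z^a_s$, and $\norm{z-z'}_1\leq b\sum_s(\pi_s-1/k)_+$. The last statement follows from~\eqref{eq:sat} and from $\kappa_H\leq1$.
\end{proof}

Given an algorithm, let $f_a$ be the expected fraction of the rounds in which it chooses formula $a$ when it is fed independent uniform signals.

\begin{lemma}
\label{lm:unsafe}
Let $x\in\{\pm1\}^n$ satisfy $\sat_a(x)\geq\theta+G$ with $G>0$, and let $\cC$ be contained in the half-space $\{\ip x{z_a}\leq\xi_a\sqrt n\}$, where $(\xi_a,z_a)$ denotes factor $a$. If an algorithm guarantees $\E[\dC(\ol r_T)]\leq\eps$ with $\eps\leq G/(5kR\sqrt n)$, then $f_a\leq1/3$.
\end{lemma}

\begin{proof}
Let Nature draw $s$ uniformly and independently at each round, and play $z_{1-a}=0$ together with a maximizer $z_a$ of $\ip x\cdot$ over $Z^a_s$. The linear form $\psi=(\ip x{z_a}-\xi_a\sqrt n)/\sqrt{2n}$ has norm $1$ and is nonpositive on $\cC$, so $\psi\leq\dC$. Condition on the horizon, the past, and $I_t$. The expectation of $\psi(r_t)$ is $0$ if formula $1-a$ is chosen, and by~\eqref{eq:sat} it is $(\sat_a(x)-\theta)/(kR\sqrt{2n})$ if formula $a$ is chosen. Hence $\eps\geq f_aG/(kR\sqrt{2n})$, which gives $f_a\leq\sqrt2/5$.
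\end{proof}

For parts (a) and (b) we fix $k$, let $n\geq k$ grow, and take $\ell=k$ and $b=\lceil An/k\rceil$. Then $R\leq7A\sqrt{n/k}$, $|\cI|=2^{k+1}$, and $|\cJ|\leq k\,16^b$. Therefore
\begin{equation}
\label{eq:param}
N=O\bigl(16^{An/k}\bigr),\qquad\mbox{and Lemma~\ref{lm:unsafe} applies whenever}\quad\eps\leq\frac{G}{35An\sqrt k} .
\end{equation}

\subsection{The unconditional lower bound.}

\begin{proof}[Proof of Theorem~\ref{th:lower}(a)]
Let $\eps\leq1/70$ and $k=\lfloor(70\eps)^{-2}\rfloor$, and let $n$ be an even square. Both formulas consist of the $n$ clauses $x_v\vee\neg x_v$. Thus $A=1$, $\sat_a\equiv n$, and $\sum_s\co Z^a_s=[-1,1]^n$. Take $\theta=G=n/2$, so that the condition in~\eqref{eq:param} holds. Consider the polyhedral cone
\[
\cK=\bigl\{(\xi,z):\ \norm{z-z'}_1+\omega n/2\leq\xi\sqrt n\ \mbox{ for some }\omega\geq0\mbox{ and }z'\in[-\omega,\omega]^n\bigr\},
\]
and let $\cC_{a,x}$ be the intersection of $\cK\times\cK$ with the half-space of Lemma~\ref{lm:unsafe}. By Lemma~\ref{lm:safe}, used with formula $1-a$, the set $\cC_{a,x}$ satisfies~\eqref{eq:APMk} with $\kappa=1$, and so does the larger set $\cK\times\cK$.

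Let an algorithm $\eps$--approach with at most $\tau$ oracle calls. Run it on the target $\cK\times\cK$ with independent uniform signals, and fix $a$ such that $f_a\geq1/2$ in this run. Draw $x$ uniformly and independently of the run. A given point $(\xi,z)\in\cK$, with witnesses $\omega$ and $z'$, satisfies $\ip xz>\xi\sqrt n$ only if $\ip x{z'}>\omega n/2$. By Hoeffding's inequality this has probability at most $e^{-n/8}$. So, with probability at least $1-\tau e^{-n/8}$, all answers of the oracle lie in $\cC_{a,x}$. They are then also the projections onto $\cC_{a,x}$, and the run on the target $\cC_{a,x}$ is the same. But on that target $f_a\leq1/3$ for every $x$, by Lemma~\ref{lm:unsafe}. Hence
\begin{equation}
\label{eq:queries}
\tau\geq e^{n/8}/6 .
\end{equation}
By~\eqref{eq:param}, $N^{k/23}=o(e^{n/8})$ as $n\to\infty$. Since $k\geq(70\eps)^{-2}/2$, this proves~(a).
\end{proof}

\subsection{Lower bounds for an explicit target set.}

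An algorithm for the target $\cK_n\times\cK_n$ yields a \emph{comparison at threshold $\theta$} between two formulas. Simulate the algorithm on independent uniform signals, and record the formula chosen at a uniformly random round (record either one if the time bound is exceeded). Repeat this $O(n)$ times, and declare the formula recorded less often the winner. Suppose that $\eps$ is as in Lemma~\ref{lm:unsafe}. By Lemmas~\ref{lm:safe} and~\ref{lm:unsafe}, except with probability $2^{-3n}$,
\begin{equation}
\label{eq:compare}
\mbox{a formula of value at least $\theta+G$ wins against a formula of value at most $\theta$.}
\end{equation}
In the other cases the winner is arbitrary. We make few enough comparisons for~\eqref{eq:compare} to hold in all of them with probability tending to $1$.

For a partial assignment $y$, let $\varphi|y$ be obtained from $\varphi$ by deleting the literals that $y$ makes false. Then $\val(\varphi|y)$ is the largest number of clauses of $\varphi$ satisfied by an extension of $y$. Adding unused variables makes $n$ a perfect square; in Assumption~\ref{as:eth} this only affects the constants.

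\begin{proof}[Proof of Theorem~\ref{th:lower}(c)]
We follow Selman's self-reduction argument~\cite{Sel79}. Let $\varphi$ be a 3CNF formula with $M$ clauses. Take $k=A=M$, $b=\ell=G=1$, and $\theta=M-1$. Then $N$ and $1/\eps=5kR\sqrt n$ are polynomial in $n$ and $M$. Fix the variables one at a time, each time comparing the two restrictions and keeping the winner. By~\eqref{eq:compare}, a satisfiable formula remains satisfiable. So we find a satisfying assignment in polynomial time if there is one.
\end{proof}

For part (b) each step loses a constant fraction of the clauses, so we must fix many variables at once. We then need to select a good candidate from comparisons that are arbitrary for close values. The next lemma, due to Afek, Gafni, and Linial~\cite{AGL19}, does this; we include a short proof.

\begin{lemma}
\label{lm:king}
Consider two tournaments on the same finite set, and write $x\succeq_iy$ if $x=y$ or $x$ beats $y$ in tournament $i$. There is an $x$ such that for every $z$, some $y$ satisfies $x\succeq_2y\succeq_1z$.
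\end{lemma}

\begin{proof}
The first tournament defines a symmetric zero-sum game. An optimal strategy $w$ of this game satisfies $w\{y:y\succeq_1z\}\geq1/2$ for all $z$. If $x$ and $y$ are drawn independently from $w$, then $x\succeq_2y$ with probability greater than $1/2$. So some $x$ satisfies $w\{y:x\succeq_2y\}>1/2$, and the two sets intersect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}(b)]
Let $\varphi$ be as in Assumption~\ref{as:eth}, with $M\leq An$ clauses. We may assume that $M\geq\gamma_0n$, since otherwise the second alternative is impossible. Set
\[
P=\lceil6/\delta\rceil,\qquad G=\lceil\gamma_0n/(3P)\rceil,\qquad c_1=\gamma_0/(105AP),\qquad k=\lfloor(c_1/\eps)^2\rfloor,\qquad c=\delta c_1^2/(32A),
\]
and take $\eps_0$ so small that $k\geq16A/\delta$. The condition in~\eqref{eq:param} holds, and $2PG<\gamma_0n$ for large $n$. Suppose that an algorithm $\eps$--approaches in time $O(N^{c/\eps^2})$. Since $1/\eps^2\leq2k/c_1^2$, one comparison takes time $2^{\delta n/4}n^{O(1)}$, including the construction of the game.

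Split the variables into $P$ blocks of size at most $\lceil n/P\rceil$, and fix the blocks in turn. If $\varphi$ is satisfiable, we maintain that after $i$ blocks the restricted formula has value at least $\theta_i=M-2iG$. To fix the next block, compare all pairs of its assignments at threshold $\theta_i-G$ (first tournament) and at threshold $\theta_i-2G$ (second tournament). Find by exhaustive search an assignment $x$ as in Lemma~\ref{lm:king}, and keep it. Some assignment $z$ has value at least $\theta_i$, and $x\succeq_2y\succeq_1z$ for some $y$. By~\eqref{eq:compare}, $y$ has value greater than $\theta_i-G$, and then $x$ has value greater than $\theta_i-2G=\theta_{i+1}$.

So if $\varphi$ is satisfiable we find an assignment that violates fewer than $\gamma_0n$ clauses, and this distinguishes the two alternatives. The total time is $\bigl(2^{3n/P}+2^{2n/P+\delta n/4}\bigr)n^{O(1)}=O(2^{\delta n})$, which contradicts Assumption~\ref{as:eth}.
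\end{proof}

\section{Approachability is hard even when the responses are known.}
\label{sec:crypto}

In the games of the previous section it is already hard to find a response to the uniform law of the signals. In applications, however, one proves~\eqref{eq:APM} by exhibiting the responses, and with full monitoring this is all that an efficient strategy needs~\cite{BS15}. One could also hope to do the hard computations once and for all before the play. We now rule out both possibilities.

\begin{assumption}[pseudorandom functions computed by formulas]
\label{as:prf}
There are Boolean formulas $F_n:\{\pm1\}^M\times\{\pm1\}^n\to\{\pm1\}$ with binary gates and at most $M$ leaves, where $n\leq M\leq n^{O(1)}$, distributions of a key $K\in\{\pm1\}^M$, and a function $Q(n)=n^{\omega(1)}$, such that no oracle circuit of size at most $Q(n)$ distinguishes $F_n(K,\cdot)$ from a uniformly random function with advantage greater than $1/Q(n)$.
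\end{assumption}

This is the usual assumption that $\mathrm{NC}^1$ contains pseudorandom functions secure against polynomial-size circuits. Naor and Reingold~\cite{NR04} proved that it holds if either factoring Blum integers or the decisional Diffie--Hellman problem is hard for such circuits.

A strategy for $T$ rounds has \emph{circuit size} $\tau$ if one Boolean circuit of size $\tau$ computes each action from the earlier observations and from private random bits. Output wires count towards the size, so $\tau\geq T$. The circuit may depend on the game in any way, which accounts for precomputation.

\begin{theorem}
\label{th:crypto}
There is an absolute constant $c_0$ such that the following holds under Assumption~\ref{as:prf}. Let $D\geq1$ be an integer, $B=(60M)^{D+1}$, and $N=B^5$, and suppose that $(D+2)\lceil\log_2B\rceil\leq n$. One can construct from $F_n$, in time polynomial in $N$, a game of size at most $N$ with deterministic binary signals that has the following properties for the target $\cC=\{(\xi,z)\in\R\times\R^M:\norm z_1\leq\xi\}$.
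\begin{enumerate}
\item Condition~\eqref{eq:APMk} holds with $\kappa=N$, and a pure response to any $\sigma\in\cF$ can be computed in polynomial time.
\item Nature has an oblivious strategy such that, for all $T\leq N^{D/5}$, every strategy of the player of circuit size at most $Q(n)/N^{c_0}$ has
\[
\E\bigl[\dC(\ol r_T)\bigr]\geq N^{-2}.
\]
This remains true if, after each round, the player is told the exact vector $\tH(q_t)$ associated with the mixed action $q_t$ of Nature.
\end{enumerate}
\end{theorem}

By Theorem~\ref{th:upper}, a player with unlimited computing power gets within $N^{-3}$ of $\cC$ in $O(N^{23})$ rounds, whatever $D$ is. For fixed $D$ and large $n$, a player of polynomial circuit size stays at expected distance at least $N^{-2}$ for $N^{D/5}$ rounds. Since $D$ is arbitrary, \emph{no algorithm $\eps$--approaches in time polynomial in $N$, $\kappa$, and $1/\eps$, even with an oracle for the responses and with advice of polynomial length depending on the instance}. If $Q(n)\geq2^{n^\alpha}$ for some $\alpha\in(0,1]$, the choice $D=\lfloor n^{\alpha/3}\rfloor$ gives the lower bound $N^{\Omega(\log N/\log\log N)}$ on the circuit size.

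\paragraph{The idea of the construction.} Nature holds a key and a counter with $D$ digits in base $B$. Each digit comes with a row of cards, whose values $\pm1$ are pseudorandom functions of the more significant digits. The digit says how many cards of its row are face up. One last card depends on the whole counter and counts as both face up and face down. The player can observe the cards that are face up and can bet on those that are face down. The target asks him to win a little on average, unless Nature varies her key.

Suppose that the counter is drawn from a fixed distribution, and consider its first digit that is not almost constant. Some card in that row has an almost constant value and is sometimes face up and sometimes face down, so the player can read it and bet on it. If all digits are almost constant, he uses the last card. This gives the responses. If instead Nature increments the counter at each round, the cards on which he can bet have never been shown. There are too many keys and counters for them to be the actions of Nature, so we encode them as \emph{mixed} actions of a small game.

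Adversaries that act on several time scales appear in lower bounds on the number of rounds for swap regret~\cite{DDFG24,PR24} and calibration~\cite{Pen25}; our counter is closest to that of Peng~\cite{Pen25}. Cryptography is a classical source of hardness in learning~\cite{KV94} and has been used in repeated games~\cite{BF11}. The point here is that the approachability condition must hold, with a polynomial $\kappa$, against all mixed actions, including those that encode no computation at all.

\subsection{Construction of the game.}

\paragraph{Cards.} A counter is an element $a\in\{0,\dots,B-1\}^D$, with $a_1$ the most significant digit. The cards are the pairs $c=(l,b)$ with $1\leq l\leq D$ and $1\leq b\leq B-1$, together with the last card $(D+1,0)$. The \emph{address} of the card $(l,b)$ under $a$ is the list $(l,b,a_1,\dots,a_{l-1})$, written with $\lceil\log_2B\rceil$ bits per entry and padded to $n$ bits. Its \emph{value} under $(K,a)$ is the image of this address by $F_n(K,\cdot)$. For $l\leq D$ the card is \emph{up} if $a_l\geq b$ and \emph{down} otherwise. The last card is always both up and down.

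\paragraph{Sites and links.} We introduce the following sites, each with a finite set of states.
\begin{itemize}
\item There are $M$ key sites, whose states are $\pm1$.
\item There are $D$ digit sites, whose states are $0,\dots,B-1$.
\item Each card has its own copy of $F_n$, and each gate of this copy is a site. A state of a gate is a pair of input bits; it determines an output bit.
\item Each card is a site. A state consists of a value bit and, except for the last card, of a position bit ($+1$ for up, $-1$ for down). Both states of the last card count as up and as down.
\end{itemize}
A \emph{link} joins two distinct sites $v$ and $v'$. It consists of a $\pm1$--valued function $\phi$ of the state of $v$ and a $\pm1$--valued function $\phi'$ of the state of $v'$, and it \emph{holds} when they agree. Each input bit of a gate is linked to the bit that feeds it. That bit is the output of another gate, the state of a key site, or a bit of the address. In the last case it is a function of the state of one digit site, or a constant, which we view as a function of the state of the first key site. The value bit of a card is linked to the output of the top gate of its copy. For $l\leq D$, the position bit of $(l,b)$ is linked to the function of digit site $l$ that equals $+1$ exactly on the states at least $b$.

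A pair $(K,a)$ gives each site a \emph{correct} state, and all links hold in the correct states. The number $V$ of sites satisfies $V\leq M+D+DBM\leq B^2$, and there are at most $2V$ links.

\paragraph{Actions and signals.} An action of Nature is a pair formed by a site and one of its states. Let $q_{K,a}$ be the uniform distribution over the $V$ pairs whose state is correct. The \emph{weight} of $E\subseteq\cJ$ under $q\in\Delta(\cJ)$ is $w(E)=Vq(E)$. We write $[v:\phi=1]$ for the set of actions with site $v$ and a state where $\phi=1$, and so on. The \emph{checks} are the sets
\[
E_v=\{\mbox{actions with site }v\}\quad\mbox{for each site},\qquad\quad[v:\phi=1]\cup[v':\phi'=-1]\quad\mbox{for each link}.
\]
Every check has weight $1$ under every $q_{K,a}$. For a card $c$, let $U_c^\pm$ be the set of actions at site $c$ that are up with value $\pm1$, and let $W_c^\pm$ be the set of those that are down with value $\pm1$. For $c=(l,b)$ with $l\leq D$, let $G_c$ be the set of actions at digit site $l$ with state at least $b$.

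The \emph{probes} are the checks and the sets $U_c^\pm$ and $G_c$. The \emph{bets} are the following functions from $\cJ$ to $[-1,1]$:
\[
\pm\bigl(\ind_E-1/V\bigr)\quad\mbox{for each check }E,\qquad\quad\pm\bigl(\ind_{W_c^+}-\ind_{W_c^-}\bigr)\quad\mbox{for each card }c .
\]
An action of the player is a pair $(E,\beta)$ formed by a probe and a bet. Against the action $j$, he receives the signal $\ind_E(j)$. Thus knowing $\tH(q)$ amounts to knowing the weights of the probes. There are at most $6V$ probes and $8V$ bets, so $|\cI|\leq48V^2\leq N$; also $|\cJ|\leq BV\leq N$.

\paragraph{Payoffs.} Let $\eta=1/B$. Let $z(j)=\pm e_i\in\R^M$ if $j$ is the $i$-th key site in state $\pm1$, and $z(j)=0$ for all other actions. The payoff is
\[
r\bigl((E,\beta),j\bigr)=\frac12\Bigl(\norm{z(j)}_1+\frac{\eta}{2V}\Bigl(\beta(j)-\frac\eta V\Bigr),\ \ z(j)\Bigr)\in\bB .
\]
Let $w_i^\pm$ be the weights under $q$ of the two states of the $i$-th key site, and let $\mix(q)=2\sum_i\min\{w_i^+,w_i^-\}$. If $(\xi,z)=r\bigl((E,\beta),q\bigr)$, then
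\[
2V\bigl(\xi-\norm z_1\bigr)=\mix(q)+\frac{\eta}{2V}\bigl(V\beta(q)-\eta\bigr).
\]
The first term on the right is nonnegative and the second is at least $-\eta$. Therefore
\begin{equation}
\label{eq:inC}
r\bigl((E,\beta),q\bigr)\in\cC\qquad\mbox{as soon as}\qquad\mix(q)\geq\eta\quad\mbox{or}\quad V\beta(q)\geq\eta .
\end{equation}

\subsection{The responses.}

Let $\theta_l=(60M)^l\eta$, so that $\theta_0=\eta$ and $\theta_{D+1}=1$. Given $\sigma\in\cF$, let $\wh w$ denote the weights of the probes that correspond to $\sigma$. A card $c=(l,b)$ with $l\leq D$ is \emph{split} if $\theta_l\leq\wh w(G_c)\leq1-\theta_l$. We define a bet $\beta_\sigma$ by the following rule.
\begin{enumerate}
\item[(i)] If some check has $|\wh w(E)-1|\geq2\eta$, bet on $E$ with the sign of $\wh w(E)-1$.
\item[(ii)] Otherwise, let $c=(l,b)$ be a split card with the smallest possible $l$, or the last card if no card is split. Bet on $c$ with the sign of $\wh w(U_c^+)-\wh w(U_c^-)$, taken to be $+$ in case of a tie.
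\end{enumerate}

\begin{lemma}
\label{lm:response}
Suppose that the weights under $q$ satisfy $|w(E)-\wh w(E)|\leq\eta$ for every probe $E$, and that $\mix(q)<\eta$. Then $V\beta_\sigma(q)\geq\eta$.
\end{lemma}

\begin{proof}
In case (i), $V\beta_\sigma(q)=|w(E)-1|\geq\eta$. Consider case (ii). Every check then satisfies $|w(E)-1|\leq3\eta$.

\textbf{Step 1: Links almost hold.} Let $E$ be the check of a link. Then
\[
w[v:\phi=1]-w[v':\phi'=1]=w(E)-w(E_{v'}),\qquad w[v':\phi'=-1]-w[v:\phi=-1]=w(E)-w(E_v).
\]
So, for either value of the bit, the weights of this value at the two ends of a link differ by at most $6\eta$.

\textbf{Step 2: The key and the first $l-1$ digits are almost constant.} Let $K_i$ be the heavier state of the $i$-th key site. The other state has weight less than $\eta$, because $\mix(q)<\eta$. Let $l'<l$; no card $(l',b')$ is split. Let $a_{l'}$ be the largest $b'$ with $\wh w(G_{(l',b')})>1-\theta_{l'}$, or $0$ if there is none. If $a_{l'}<B-1$, then $\wh w(G_{(l',a_{l'}+1)})<\theta_{l'}$. So the states of digit site $l'$ above $a_{l'}$ have total weight at most $\theta_{l'}+\eta$. Those below $a_{l'}$ have total weight at most $(1+3\eta)-(1-\theta_{l'}-\eta)$. Altogether, the states other than $a_{l'}$ have weight at most $2\theta_{l'}+5\eta\leq7\theta_{l-1}$.

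\textbf{Step 3: The value of $c$ is almost constant.} The key $K$ and the digits $a_1,\dots,a_{l-1}$ determine a correct value for every bit in the copy of $F_n$ attached to $c$, and a correct value $y$ for $c$. Define the \emph{error} of a bit at a site as the weight of the states of that site in which the bit is incorrect. By Step~2, each bit that feeds a leaf has error at most $7\theta_{l-1}$. By Step~1, crossing a link adds at most $6\eta$ to the error. The error of the output of a gate is at most the sum of the errors of its two inputs. The copy is a tree with at most $M$ leaves and, counting the link to the card, at most $2M$ links. Hence the error of the value bit at site $c$ is at most
\[
7M\theta_{l-1}+12M\eta\leq19M\theta_{l-1}.
\]

\textbf{Step 4: The card $c$ is often up and often down.} If $l\leq D$, then $c$ is split. So $w(G_c)\geq\theta_l-\eta$, and the remaining states of digit site $l$ have weight at least $(1-3\eta)-(1-\theta_l+\eta)=\theta_l-4\eta$. By Step~1, the up states and the down states of site $c$ each have weight at least $\theta_l-10\eta$. This also holds for the last card, because $w(E_c)\geq1-3\eta$ and $\theta_{D+1}=1$.

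\textbf{Conclusion of the proof.} By Steps 3 and~4, both $y\bigl(w(U_c^+)-w(U_c^-)\bigr)$ and $y\bigl(w(W_c^+)-w(W_c^-)\bigr)$ are at least
\[
\theta_l-10\eta-38M\theta_{l-1}\geq12M\theta_{l-1}\geq12\eta .
\]
The first bound shows that $\wh w(U_c^+)-\wh w(U_c^-)$ has the sign $y$. The second then gives $V\beta_\sigma(q)\geq12\eta$.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{th:crypto}]
Let $p$ be the pure action formed by any probe and by the bet $\beta_\sigma$. It is computed from $\sigma$ in polynomial time. If $\norm{\tH(q)-\sigma}_1\leq\eta/V$, then $|w(E)-\wh w(E)|\leq\eta$ for all probes, and $r(p,q)\in\cC$ by Lemma~\ref{lm:response} and~\eqref{eq:inC}. Otherwise, since $0\in\cC$, we have $\dC(r(p,q))\leq1\leq(V/\eta)\norm{\tH(q)-\sigma}_1$. Finally, $V/\eta\leq B^3\leq N$.
\end{proof}

\subsection{The strategy of Nature.}

\begin{proof}[Proof of the second statement of Theorem~\ref{th:crypto}]
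Nature draws a key $K$ once. At round $t\leq B^D=N^{D/5}$ she draws $J_t$ from $q_t=q_{K,a(t)}$, where $a(t)$ is the expansion of $t-1$ in base $B$. Let $\beta_t$ be the bet of the player and let $X_t=V\beta_t(q_t)$. If he bets on a card that is down, $X_t$ is the value of this card times the sign of the bet. For every other bet, $X_t=0$.

\textbf{Step 1: The cards that are down have never been shown.} All checks have weight $1$ under $q_t$, and the weights of the sets $G_c$ depend only on $a(t)$. So $\tH(q_t)$ is determined by $t$ and by the values of the cards that are up at round $t$.

Let $(l,b)$, with $l\leq D$, be down at round $t$. Its address occurs only for the same card, in the rounds that have the same first $l-1$ digits. In such a round $t'<t$ we have $a_l(t')\leq a_l(t)<b$, so the card is not up. The address of the last card is new at each round. Thus the address of a card that is down at round $t$ has never been the address of a card that was up at an earlier round.

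\textbf{Step 2: The bets win almost nothing.} Fix $t\leq T$ and a strategy of circuit size $\tau\leq Q(n)/N^{c_0}$. We describe a test with oracle access to a function $f:\{\pm1\}^n\to\{\pm1\}$, which it uses in place of $F_n(K,\cdot)$. For each $t'<t$, the test queries $f$ at the addresses of the cards that are up and computes $\tH(q_{t'})$. It draws the signal accordingly and passes both to the strategy. It then obtains $\beta_t$, computes $X_t$ with at most one more query, and accepts with probability $(1+X_t)/2$.

If $f=F_n(K,\cdot)$, then $X_t$ has the same law as in the game. If $f$ is uniformly random, then by Step~1 the values of the cards that are down at round $t$ are uniform and independent of $\beta_t$, so the test accepts with probability $1/2$. Its advantage is therefore $|\E[X_t]|/2$, where the expectation is the one in the game. Its random choices can be fixed without decreasing the advantage. This yields an oracle circuit of size at most $\tau+TN^{O(1)}\leq\tau N^{c_0}\leq Q(n)$, for a suitable absolute constant $c_0\geq1$. Since $Q(n)\geq N\geq4B$, we get $\E[X_t]\leq2/Q(n)\leq\eta/2$.

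\textbf{Step 3: The distance to the target.} The linear form $\psi(\xi,z)=(\ip Kz-\xi)/\sqrt{M+1}$ has norm $1$ and is nonpositive on $\cC$, so $\psi\leq\dC$. On the support of $q_t$ we have $\ip K{z(j)}=\norm{z(j)}_1$. Hence, for all $t\leq T$,
\[
\E\bigl[\psi(r_t)\bigr]=\frac{\eta}{4V\sqrt{M+1}}\cdot\frac{\eta-\E[X_t]}{V}\geq\frac{\eta^2}{8V^2\sqrt{M+1}}\geq B^{-7}\geq N^{-2}.
\]
Averaging over $t$ concludes the proof.
\end{proof}

\section{Application to regret minimization and to games with few hidden dimensions.}
\label{sec:regret}

Regret minimization was obtained in~\cite{MPS11} as a special case of approachability. We show in this section that it escapes both lower bounds, and we explain why.

\subsection{External regret.}

Payoffs are now scalar. Let $\rho(p,\sigma)=\min\{r(p,q):\tH(q)=\sigma\}$. The regret of Rustichini~\cite{Rus99} is
\[
R_T=\max_{p\in\Delta(\cI)}\rho(p,\ol\sigma_T)-\ol r_T,\qquad\mbox{where}\qquad\ol\sigma_T=\frac1T\sum_{t=1}^T\tH(J_t).
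\]
We run online gradient ascent~\cite{Zin03} on the nonempty polyhedron
\[
\Lambda=\bigl\{\lambda\in\R^{\cI\times\cH}:\ \mbox{some }p\in\Delta(\cI)\mbox{ satisfies }\ip\lambda{\tH(j)}\leq r(p,j)\mbox{ for all }j\in\cJ\bigr\}.
\]
Start from $\lambda_1=P_\Lambda(0)$. At round $t$, play a mixed action $p_t$ witnessing $\lambda_t\in\Lambda$, with exploration rate $\gamma=T^{-1/3}$, and set $\lambda_{t+1}=P_\Lambda(\lambda_t+\alpha\wh\sigma_t)$ with $\alpha=T^{-2/3}$. Each step is a convex quadratic program in $(\lambda,p)$ with $O(N^2)$ variables and $O(N)$ constraints. The value of $\kappa_H$ need not be known.

\begin{theorem}
\label{th:regret}
This strategy has a per-step complexity polynomial in $N$ and $\ln T$, and against every strategy of Nature,
\[
\E[R_T]\leq\bigl(2+2(\kappa_H+1)^2N^2\bigr)\,T^{-1/3}.
\]
\end{theorem}

The exponent $1/3$ cannot be improved in general~\cite{CLS06}.

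\begin{proof}
Let $p^\star$ maximize $\rho(\cdot,\ol\sigma_T)$, with value $\rho^\star\in[-1,1]$. By~\eqref{eq:hoffman}, Lemma~\ref{lm:dual} applies to $q\mapsto\rho^\star-r(p^\star,q)$ with $\sigma=\ol\sigma_T$ and $\kappa=\kappa_H$. Let $\lambda$ be the resulting vector and $\lambda^\star=\rho^\star\mathbf 1/|\cI|-\lambda$. Then $\lambda^\star\in\Lambda$, $\ip{\lambda^\star}{\ol\sigma_T}=\rho^\star$, and $\norm{\lambda^\star}_2\leq\varrho$, where $\varrho=(2\kappa_H+1)N$. Projections are nonexpansive, so $\norm{\lambda^\star-\lambda_1}_2\leq\varrho$ and
\[
2\alpha\ip{\lambda^\star-\lambda_t}{\wh\sigma_t}\leq\norm{\lambda^\star-\lambda_t}_2^2-\norm{\lambda^\star-\lambda_{t+1}}_2^2+\alpha^2\norm{\wh\sigma_t}_2^2 .
\]
Summing over $t$, we get on every path
\[
T\rho^\star\leq\sum_t\ip{\lambda_t}{\wh\sigma_t}+\frac{\varrho^2}{2\alpha}+\frac\alpha2\sum_t\norm{\wh\sigma_t}_2^2+\varrho\,\Bigl\lVert\sum_t\bigl(\wh\sigma_t-\tH(J_t)\bigr)\Bigr\rVert_2 .
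\]
By~\eqref{eq:est}, $\E_t[\ip{\lambda_t}{\wh\sigma_t}]\leq r(p_t,J_t)\leq\E_t[r_t]+2\gamma$. The last sum is a martingale, whose expected norm is at most $N\sqrt{T/\gamma}$. Therefore
\[
\E[R_T]\leq2\gamma+\frac{\varrho^2}{2\alpha T}+\frac{\alpha N^2}{2\gamma}+\frac{\varrho N}{\sqrt{\gamma T}}=\Bigl(2+\frac{(\varrho+N)^2}{2}\Bigr)T^{-1/3}.\qedhere
\]
\end{proof}

\subsection{Approachability of general convex sets with few hidden dimensions.}

The \emph{hidden dimension} $h$ of a game is the dimension of
\[
\cL=\mathrm{span}\bigl\{r(i,q)-r(i,q'):\ i\in\cI,\ \tH(q)=\tH(q')\bigr\}.
\]
The vector payoff used for external regret in~\cite{MPS11} is $\bigl(r(i,j),\tH(j)\bigr)$. It has many coordinates, but $h\leq1$.

\begin{theorem}
\label{th:hidden}
On the instances with $\kappa\geq\kappa_H$, some algorithm $\eps$--approaches in time $(\kappa N/\eps)^{O(1)}(2/\eps)^{O(h)}$. No algorithm does so in time $(\kappa N/\eps)^{O(1)}2^{o(h)}$.
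\end{theorem}

\begin{proof}
The games in the proof of Theorem~\ref{th:lower}(a) have $h\leq2n$. The second statement thus follows from~\eqref{eq:param} and~\eqref{eq:queries}, by taking $k$ large compared with the exponent of $N$.

For the first statement we use a net for the hidden directions and gradient ascent for the others. Let $\Pi$ be the orthogonal projection onto $\cL^\perp$, and let $\delta=\eps/12$ and $\gamma=\eps/16$. We run the strategy of Figure~\ref{fig:strat} with one sequence of minorants for each point $v$ of a $\delta$--net of $\cL\cap\bB$, so that $m=(2/\eps)^{O(h+1)}$.

\textbf{Step 1: Estimation of $\Pi r_t$.} Let $f(q)$ be a coordinate of $\Pi r(p'_t,q)$. It depends on $q$ only through $\tH(q)$. Let $q_0$ be uniform on $\cJ$. By~\eqref{eq:hoffman}, Lemma~\ref{lm:dual} applies to $f-f(q_0)$ with $\sigma=\tH(q_0)$. Both sides of the resulting inequalities have mean zero under $q_0$, so they are equalities. Adding a multiple of $\mathbf 1$, we get $f(j)=\ip\lambda{\tH(j)}$ for all $j$, with $\norm\lambda_\infty\leq3\kappa$; such a $\lambda$ can be found by linear programming. The numbers $\ip\lambda{\wh\sigma_t}$, one for each coordinate, form a vector $\wh r_t$ with $\norm{\wh r_t}_2\leq2NL$, and $\zeta_t=\Pi r_t-\wh r_t$ satisfies $\E_t[\zeta_t]=0$.

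\textbf{Step 2: The minorants.} Fix $v$. We maintain a vector $u_t\in\cL^\perp\cap\bB$, starting from $0$. At round $t$ we compute a point $z_t$ that minimizes the convex function $\dC(z)-\ip{v+u_t}{z}$ over $\bB$ up to $\delta$. The projected subgradient method does this with $O(1/\delta^2)$ oracle calls. Then
\[
g_{t,v}(z)=\dC(z_t)+\ip{v+u_t}{z-z_t}-\delta
\]
is a minorant. We update $u_t$ by online gradient ascent with the gain vectors $\wh r_t-z_t$, which has regret $O(NL\sqrt T)$. Let $\ol z$ be the average of the $z_t$. Since $\ip u{r_t-z_t}=\ip u{\wh r_t-z_t}+\ip u{\zeta_t}$ for $u\in\cL^\perp$,
\[
\mathrm{err}_v:=\norm{\Pi(\ol r_T-\ol z)}_2-\frac1T\sum_t\ip{u_t}{r_t-z_t}\leq O\Bigl(\frac{NL}{\sqrt T}\Bigr)+\Bigl\lVert\frac1T\sum_t\zeta_t\Bigr\rVert_2-\frac1T\sum_t\ip{u_t}{\zeta_t}.
\]
The last two sums are martingales with increments $O(NL)$. As in the proof of Proposition~\ref{pr:strat}, we get $\E[\max_v\mathrm{err}_v]=O\bigl(NL\sqrt{(\ln m)/T}\bigr)$.

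\textbf{Step 3: Comparison with the distance.} Let $u^\star\in\bB$ be a subgradient of $\dC$ at $\ol r_T$, and let $v$ be a point of the net within $\delta$ of $u^\star-\Pi u^\star$. For this $v$, by convexity of $\dC$,
\begin{align*}
\frac1T\sum_tg_{t,v}(r_t)&\geq\dC(\ol z)+\ip v{\ol r_T-\ol z}+\norm{\Pi(\ol r_T-\ol z)}_2-\delta-\mathrm{err}_v\\
&\geq\dC(\ol z)+\ip{u^\star}{\ol r_T-\ol z}-3\delta-\mathrm{err}_v\ \geq\ \dC(\ol r_T)-3\delta-\mathrm{err}_v .
\end{align*}
Proposition~\ref{pr:strat} now gives $\E[\dC(\ol r_T)]\leq\eps/2+O\bigl(NL\sqrt{(\ln m)/T}\bigr)$. Since $h\leq N$, this is at most $\eps$ for some $T=(\kappa N/\eps)^{O(1)}$. Each round takes time $(m\kappa N/\eps)^{O(1)}$.
\end{proof}

\paragraph{Two concluding remarks.} When the responses are known, our lower bound is superpolynomial but does not match Theorem~\ref{th:upper}; we do not know the exact running time in that case. We have also not addressed internal regret with deviations to arbitrary mixed actions~\cite{Per11b}, to which Theorem~\ref{th:hidden} gives no polynomial bound.

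\begin{thebibliography}{99}
\small

\bibitem{ABH11} J.~Abernethy, P.~L. Bartlett, and E.~Hazan. Blackwell approachability and no-regret learning are equivalent. In \emph{Proceedings of COLT}, 2011.

\bibitem{AGL19} Y.~Afek, E.~Gafni, and N.~Linial. A king in every two consecutive tournaments. arXiv preprint, 2019.

\bibitem{BS15} A.~Bernstein and N.~Shimkin. Response-based approachability with applications to generalized no-regret problems. \emph{Journal of Machine Learning Research}, 16:747--773, 2015.

\bibitem{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics}, 6:1--8, 1956.

\bibitem{BGKL90} H.~L. Bodlaender, P.~Gritzmann, V.~Klee, and J.~van Leeuwen. Computational complexity of norm-maximization. \emph{Combinatorica}, 10:203--225, 1990.

\bibitem{BF11} M.~Budinich and L.~Fortnow. Repeated matching pennies with limited randomness. arXiv:1102.1096, 2011.

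\bibitem{CBL06} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem{CLS06} N.~Cesa-Bianchi, G.~Lugosi, and G.~Stoltz. Regret minimization under partial monitoring. \emph{Mathematics of Operations Research}, 31:562--580, 2006.

\bibitem{CCK17} P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai, and L.~Trevisan. From Gap-ETH to FPT-inapproximability: clique, dominating set, and more. In \emph{Proceedings of FOCS}, 2017.

\bibitem{DDFG24} Y.~Dagan, C.~Daskalakis, M.~Fishelson, and N.~Golowich. From external to swap regret 2.0: an efficient reduction for large action spaces. In \emph{Proceedings of STOC}, 2024.

\bibitem{Din16} I.~Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC report TR16-128, 2016.

\bibitem{HK16} E.~Hazan and T.~Koren. The computational power of optimization in online learning. In \emph{Proceedings of STOC}, 2016.

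\bibitem{Hof52} A.~J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards}, 49:263--265, 1952.

\bibitem{KV94} M.~Kearns and L.~Valiant. Cryptographic limitations on learning Boolean formulae and finite automata. \emph{Journal of the ACM}, 41:67--95, 1994.

\bibitem{KP26} V.~Kosoy and V.~Pathak. On the computational tractability of robust bandits. arXiv:2610.08740, 2026.

\bibitem{KP17} J.~Kwon and V.~Perchet. Online learning and Blackwell approachability with partial monitoring: optimal convergence rates. In \emph{Proceedings of AISTATS}, PMLR 54:604--613, 2017.

\bibitem{Lat22} T.~Lattimore. Minimax regret for partial monitoring: infinite outcomes and Rustichini's regret. In \emph{Proceedings of COLT}, 2022.

\bibitem{LS20} T.~Lattimore and C.~Szepesv\'ari. Exploration by optimisation in partial monitoring. In \emph{Proceedings of COLT}, 2020.

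\bibitem{LNPR22} D.~Lee, G.~Noarov, M.~Pai, and A.~Roth. Online minimax multiobjective optimization: multicalibeating and other applications. arXiv:2108.03837, 2021.

\bibitem{LMS08} G.~Lugosi, S.~Mannor, and G.~Stoltz. Strategies for prediction under imperfect monitoring. \emph{Mathematics of Operations Research}, 33:513--528, 2008.

\bibitem{MPS11} S.~Mannor, V.~Perchet, and G.~Stoltz. Robust approachability and regret minimization in games with partial monitoring. arXiv:1105.4995, 2011. Journal version: Set-valued approachability and online learning with partial monitoring, \emph{Journal of Machine Learning Research}, 15:3247--3295, 2014.

\bibitem{MPS13} S.~Mannor, V.~Perchet, and G.~Stoltz. A primal condition for approachability with partial monitoring. arXiv:1305.5399, 2013.

\bibitem{MT09} S.~Mannor and J.~N. Tsitsiklis. Approachability in repeated games: computational aspects and a Stackelberg variant. \emph{Games and Economic Behavior}, 66:315--325, 2009.

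\bibitem{MR17} P.~Manurangsi and P.~Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. In \emph{Proceedings of ICALP}, 2017.

\bibitem{NR04} M.~Naor and O.~Reingold. Number-theoretic constructions of efficient pseudo-random functions. \emph{Journal of the ACM}, 51:231--262, 2004.

\bibitem{PY91} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{Journal of Computer and System Sciences}, 43:425--440, 1991.

\bibitem{Pen25} B.~Peng. High dimensional online calibration in polynomial time. arXiv:2504.09096, 2025.

\bibitem{PR24} B.~Peng and A.~Rubinstein. Fast swap regret minimization and applications to approximate correlated equilibria. In \emph{Proceedings of STOC}, 2024.

\bibitem{Per11} V.~Perchet. Approachability of convex sets in games with partial monitoring. \emph{Journal of Optimization Theory and Applications}, 149:665--677, 2011.

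\bibitem{Per11b} V.~Perchet. Internal regret with partial monitoring: calibration-based optimal algorithms. \emph{Journal of Machine Learning Research}, 12:1893--1921, 2011.

\bibitem{Pis81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{Rus99} A.~Rustichini. Minimizing regret: the general case. \emph{Games and Economic Behavior}, 29:224--243, 1999.

\bibitem{Sel79} A.~L. Selman. P-selective sets, tally languages, and the behavior of polynomial time reducibilities on NP. \emph{Mathematical Systems Theory}, 13:55--65, 1979.

\bibitem{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{Proceedings of ICML}, 2003.

\end{thebibliography}

\end{document}
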